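\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\inn}[1]{\langle#1\rangle}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title[Mirror symmetry of K3 surfaces by counting monomials]
{A short proof of mirror symmetry for K3 surfaces with non-symplectic automorphisms of prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For K3 surfaces defined by invertible polynomials $x_0^p+f(x_1,x_2,x_3)$ with $p$ prime, Berglund--H\"ubsch--Chiodo--Ruan mirror symmetry is known to agree with mirror symmetry for lattice polarized K3 surfaces. We give a short proof, based on a single set of monomials that counts both the fixed curves on one surface and the holomorphic differentials on the fixed locus of its mirror. The proof covers all primes, including Nikulin's invariant $\delta$ for $p=2$. It uses neither orbifold cohomology nor a list of the surfaces.
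\end{abstract}

\maketitle

\section{Introduction}

Berglund and H\"ubsch \cite{BH} proposed that the mirror of a weighted Calabi--Yau hypersurface can be found by transposing the matrix of exponents of its equation. With the refinements of Berglund--Henningson \cite{BHe} and Krawitz \cite{Kr}, their rule takes a polynomial $W$ with a symmetry group $G$ to a dual pair $(W^T,G^T)$, and Chiodo and Ruan \cite{CR} showed that the associated orbifolds have mirror Hodge numbers. We call this BHCR mirror symmetry. All K3 surfaces have the same Hodge numbers, so in dimension two a finer test is needed. It is supplied by mirror symmetry for lattice polarized K3 surfaces \cite{Do2}, or LPK3 mirror symmetry.

The two constructions are related by the following theorem of Comparin, Lyons, Priddis and Suggs \cite[Theorem 1.1]{CLPS}, in which the case $p=2$ is due to Artebani, Boissi\`ere and Sarti \cite{ABS}. The notation is explained in Sections \ref{background} and \ref{mirror}.

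\begin{thm}\label{mainthm}
Let $p$ be a prime and let
\begin{equation}\label{form}
W=x_0^p+f(x_1,x_2,x_3)
\end{equation}
be a non-degenerate invertible polynomial whose degree is the sum of its weights. Let $J_W\subset G\subset\SL_W$. Then the K3 surfaces $X_{W,G}$ and $X_{W^T,G^T}$, each polarized by the invariant lattice of the automorphism $x_0\mapsto\zeta_px_0$, are LPK3 mirrors.
\end{thm}

The invariant lattices are determined by two integers $r$ and $a$, and by a third invariant $\delta$ when $p=2$. The proofs in \cite{ABS,CLPS} run through the 95 weight systems of K3 hypersurfaces and compute these invariants case by case. The closest earlier work is that of Chiodo and Kalashnikov \cite{CK}, who gave a uniform proof for odd $p$. They deduce it from mirror theorems valid in all dimensions, which rest on a twisted orbifold cohomology, its invariance under $K$-equivalence, an orbifold Thom isomorphism, and the mirror isomorphism of Landau--Ginzburg state spaces. For $p=2$, Chiodo, Kalashnikov and Veniani \cite{CKV} treated $r$ and $a$ by similar methods, and remarked that these do not appear to reach $\delta$. The only earlier proof for $\delta$ that we know is the case analysis in \cite{ABS}.

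Like all of these authors, we use the general results of Nikulin and of Artebani--Sarti--Taki that relate an invariant lattice to a fixed locus. Our simplification is in the computation of the fixed locus. The curve $x_0=0$ has genus $g$ equal to the number of monomials in $x_1,x_2,x_3$ with the same degree and $G$-character as $x_0$. Every other fixed curve is determined by the orders of vanishing of monomials along it. These orders satisfy a congruence modulo $p$, whose solutions are, with one exception when $p=2$, the monomials that count the genus $g^T$ on the mirror. This leads to
\[
r=10+(p-1)(g^T-g),\qquad a=\frac{12}{p-1}-g-g^T,
\]
where the symmetry is visible. The same description of curves reduces the equality $\delta=\delta^T$ to linear algebra in $(\Z/2\Z)^2$. The only enumeration left is a check of four triples of integers, which excludes $p=11$.

Several ideas come from elsewhere. The exchange of the genus with the number of fixed curves goes back, for involutions, to Borcea and Voisin, and comparing the two fixed loci is also the route taken in \cite{CKV,CK}. The description of transposition by dual lattices follows Borisov \cite{Bo} and Artebani--Comparin--Guilbot \cite{ACG}. Lemma \ref{boundary} is an instance of the known description of minimal models of toric hypersurfaces; see Batyrev \cite{Ba1,Ba2}. We prove what we need of each.

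Section \ref{background} collects background. In Section \ref{mirror} we describe the two mirror constructions and derive the theorem from two propositions, which are proved in Sections \ref{fixed} and \ref{involutions}. Section \ref{examples} contains two examples.

\section{Background Material}\label{background}

\subsection{Invertible polynomials and their symmetries}

Let $W=\sum_{i=0}^3\prod_{j=0}^3x_j^{a_{ij}}$ be quasihomogeneous of degree $d$ with positive weights $w_0,\dots,w_3$ satisfying $\sum w_j=d$. We assume that $W$ is \emph{non-degenerate} and \emph{invertible}: its only critical point is the origin, and the matrix $A=(a_{ij})$ is invertible. Put $q_j=w_j/d$ and $\one=(1,1,1,1)$, so that $Aq=\one$ and $\one\cdot q=1$.

By Kreuzer and Skarke \cite{KS}, such a polynomial is a sum of Fermat, chain and loop polynomials in disjoint sets of variables. In terms of $A$, this says that after reordering the monomials
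\begin{equation}\label{KS}
\begin{gathered}
a_{ii}\geq2,\qquad a_{ij}\in\{0,1\}\text{ for }i\neq j,\\
\text{and no row or column has two nonzero off-diagonal entries.}
\end{gathered}
\end{equation}
Conversely, a matrix satisfying \eqref{KS} defines a non-degenerate invertible polynomial with positive weights. When $W$ has the form \eqref{form}, row $0$ and column $0$ are both $(p,0,0,0)$.

Let $G_W$ be the group of diagonal matrices preserving $W$. The exponential map identifies it with $A^{-1}\Z^4/\Z^4$. The subgroup $J_W$ is generated by $q$, and $\SL_W$ consists of the elements of determinant one. We write a subgroup as $G=\Lambda/\Z^4$ and let $\Lambda^*\subset\Z^4$ be the dual of $\Lambda$ under the dot product. Thus a Laurent monomial $x^\mu$ is $G$-invariant exactly when $\mu\in\Lambda^*$. We always assume $J_W\subset G\subset\SL_W$, which means that $q\in\Lambda$ and $\one\in\Lambda^*$.

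\subsection{K3 surfaces}\label{K3}

Let $H\subset(\C^*)^4$ be generated by $G$ and the weighted action of $\C^*$. If $Y_W\subset\PP(w_0,\dots,w_3)$ is the hypersurface $W=0$, then $Y_W/G$ is the quotient by $H$ of the smooth threefold $\{W=0\}\setminus\{0\}$. This threefold carries the nowhere vanishing $H$-invariant form $\Res(dx_0\wedge\dots\wedge dx_3/W)$. Contracting with the Euler vector field gives a nowhere vanishing $2$-form on each local slice, invariant under the finite stabilizer. Hence $Y_W/G$ has Du Val singularities and trivial canonical sheaf. Moreover $H^1(Y_W,\OO)=0$, as for every surface in a weighted projective $3$-space. So the minimal resolution $X=X_{W,G}$ of $Y_W/G$ is a K3 surface.

An element of $G_W$ acts on $X$ and multiplies its $2$-form $\omega$ by the determinant. In particular, for $W$ as in \eqref{form}, multiplying $x_0$ by $\zeta_p=e^{2\pi\sqrt{-1}/p}$ gives a non-symplectic automorphism $\sigma$ of order $p$.

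\subsection{Lattice theory}

An even lattice $L$ is \emph{$p$-elementary} of \emph{length} $a$ if $L^*/L\cong(\Z/p\Z)^a$. For $p=2$ one sets $\delta=0$ if $y^2\in\Z$ for all $y\in L^*$, and $\delta=1$ otherwise. We write $U$ for the even unimodular lattice of signature $(1,1)$.

\begin{thm}[Nikulin \cite{Ni1}]\label{unique}
An even indefinite $p$-elementary lattice of length $a$ and rank at least $a+2$ is determined up to isometry by its signature, by $a$, and, if $p=2$, by $\delta$.
\end{thm}

For $p=2$ this is \cite[Theorem 3.6.2]{Ni1}. For odd $p$ it follows from \cite[Corollary 1.13.3]{Ni1}, by which the signature and discriminant form determine such a lattice. Indeed, for $a>0$ the two non-degenerate quadratic forms on $(\Z/p\Z)^a$ have opposite Gauss sums, so by Milgram's formula the signature determines the discriminant form.

Now let $\sigma$ be any non-symplectic automorphism of prime order $p$ of a K3 surface $X$. Its invariant lattice $S(\sigma)\subset H^2(X,\Z)$ is a primitive sublattice of the Picard lattice, of signature $(1,r-1)$. The orthogonal complement $T(\sigma)$ has signature $(2,20-r)$, and its complexification contains the $2$-form. Put
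\[
\nu=\Big\lfloor\frac{12}{p-1}\Big\rfloor,\qquad
\varepsilon=\begin{cases}1&\text{if }p=2,\\0&\text{if }p>2.\end{cases}
\]

\begin{thm}[Artebani--Sarti--Taki, Nikulin]\label{AST}
In this situation $p\leq19$, and the following hold.
\begin{enumerate}
\item[(i)] The lattices $S(\sigma)$ and $T(\sigma)$ are $p$-elementary, with the same length $a$ and, for $p=2$, the same $\delta$. The $\Z[\zeta_p]$-module $T(\sigma)$ is free of rank $m=(22-r)/(p-1)\geq1$.
\item[(ii)] If the curves fixed pointwise by $\sigma$ are one curve of genus $g\geq0$ and $k\geq0$ further rational curves, then
\[
m=2g+a\qquad\text{and}\qquad m=\nu+g-k-\varepsilon.
\]
\item[(iii)] For $p=2$, one has $\delta=0$ if and only if the class of the fixed locus $X^\sigma$ is divisible by $2$ in $H^2(X,\Z)$, or equivalently in the Picard lattice.
\end{enumerate}
\end{thm}

For (i) and (ii) see \cite[Theorems 2.1 and 2.4, Corollary 2.9]{AST}. The second formula in (ii) comes from the Lefschetz fixed point formulas. It is stated there as $1-g+k=(r-r_p)/(p-1)$, with $r_p=10,8,6,4,2,-2,6,4$ for $p=2,3,5,7,11,13,17,19$; in each case $(22-r_p)/(p-1)=\nu+1-\varepsilon$. For (iii) see \cite[\S4]{Ni2}.

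\section{Mirror Symmetry}\label{mirror}

\subsection{LPK3 mirror symmetry}

Let $X$ and $X'$ be K3 surfaces, polarized by primitive hyperbolic sublattices $S$ and $S'$ of their Picard lattices. Following \cite{Do2,CLPS}, we call them \emph{LPK3 mirrors} if the orthogonal complement of $S$ in $H^2(X,\Z)$ is isometric to $U\oplus S'$.

\subsection{BHCR mirror symmetry}\label{BHCR}

The polynomial $W^T$ has exponent matrix $A^T$, and the dual group is $G^T=\Lambda^T/\Z^4$, where $\Lambda^T=(A\Lambda)^*$. Applying this twice returns $(W,G)$. From now on a superscript $T$ marks an object attached to $(W^T,G^T)$. For instance, $q^T$ is the vector of positive numbers with $A^Tq^T=\one$, so that
\begin{equation}\label{degree}
q^T\cdot Av=\one\cdot v\qquad\text{for all }v\in\Q^4.
\end{equation}
Together with $\one=Aq$, this gives $\one\cdot q^T=1$, $q^T\in\Lambda^T$ and $\one\in(\Lambda^T)^*$. So the dual pair satisfies our hypotheses, and $X^T=X_{W^T,G^T}$ is a K3 surface, the \emph{BHCR mirror} of $X$.

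Define
\[
M=\{\mu\in\Lambda^*:\mu\cdot q=0\},\qquad N=\{v\in\Lambda:\one\cdot v=0\}.
\]
Then $\Lambda^*=M\oplus\Z\one$ and $\Lambda=N\oplus\Z q$. The dot product therefore restricts to a perfect pairing $\inn{\ ,\ }$ between $M$ and $N$. Let $m_i\in M$ be row $i$ of $A$ minus $\one$, and let $n_j\in N$ be the $j$th standard basis vector minus $q$. Then
\begin{equation}\label{pairing}
\inn{\mu,n_j}=\mu_j,\qquad\inn{m_i,v}=(Av)_i,\qquad\inn{m_i,n_j}=a_{ij}-1.
\end{equation}
The $m_i$ are affinely independent, and
\begin{equation}\label{relation}
\sum_{i=0}^3q_i^Tm_i=0.
\end{equation}
So they are the vertices of a tetrahedron with the origin in its interior.

By \eqref{degree}, the matrix $A$ maps $N$ isomorphically onto $M^T$. It sends $n_j$ to $m_j^T$, and by \eqref{pairing} its dual sends $n_i^T$ to $m_i$. Thus \emph{passing to the mirror interchanges $(M;m_0,\dots,m_3)$ and $(N;n_0,\dots,n_3)$}. In particular it interchanges the finite sets
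\begin{align*}
B&=\{\mu\in M:\inn{\mu,n_0}=-1,\ \inn{\mu,n_j}\geq0\text{ for }j=1,2,3\},\\
B^T&=\{u\in N:\inn{m_0,u}=-1,\ \inn{m_i,u}\geq0\text{ for }i=1,2,3\}.
\end{align*}
Through $\mu\mapsto x_0x^\mu$, the set $B$ lists the monomials in $x_1,x_2,x_3$ with the same degree and $G$-character as $x_0$.

\subsection{Main Theorem}

For the rest of the paper $(W,G)$ is as in Theorem \ref{mainthm}. The following two propositions are proved in Sections \ref{fixed} and \ref{involutions}.

\begin{prop}\label{count}
The curves of $X$ fixed pointwise by $\sigma$ are one curve of genus $|B|$ and $|B^T|-\varepsilon$ further rational curves.
\end{prop}

\begin{prop}\label{delta}
If $p=2$, then $\delta=\delta^T$.
\end{prop}

Put $g=|B|$ and $g^T=|B^T|$. Applying Proposition \ref{count} and Theorem \ref{AST}(ii) to both surfaces gives
\begin{equation}\label{ma}
m=\nu+g-g^T,\qquad m^T=\nu+g^T-g,\qquad a=a^T=\nu-g-g^T.
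\end{equation}

\begin{lem}\label{primes}
The integer $p-1$ divides $12$.
\end{lem}

\begin{proof}
Since $2\nu=m+m^T>0$, we have $p\leq13$, and only $p=11$ must be excluded. Suppose $p=11$, and take $G=J_W$. Then $m=m^T=1$, and so $g=0$. Row $i$ of $A^{-1}$ defines an element of $G_{W^T}$ that multiplies $\omega^T$ by $e^{2\pi\sqrt{-1}q_i}$. It commutes with $\sigma^T$, so it acts on $T(\sigma^T)\cong\Z[\zeta_{11}]$ by a root of unity in that ring. Hence $c_i=22q_i$ is an integer.

Order the variables so that $c_1\geq c_2\geq c_3$. These sum to $20$, so $c_1\geq7$. Also $c_3\geq3$, since otherwise $x_3$ or $x_3^2$ would have the degree of $x_0$, contrary to $g=0$. By \eqref{KS}, each $a_{ii}c_i$ equals $22$ or $22-c_j$ for some $j\neq0,i$. For $i=1$ this forces $a_{11}=2$ and leaves
\[
(c_1,c_2,c_3)=(11,6,3),\ (11,5,4),\ (9,7,4),\ (8,6,6).
\]
In each case $c_2$ divides none of $22$, $22-c_1$, $22-c_3$, a contradiction.
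\end{proof}

We can now prove Theorem \ref{mainthm} in a more precise form.

\begin{thm}\label{precise}
The invariants of $S(\sigma)$ are
\[
r=10+(p-1)(g^T-g),\qquad a=\frac{12}{p-1}-g-g^T,
\]
and $T(\sigma)\cong U\oplus S(\sigma^T)$. Thus $(X,S(\sigma))$ and $(X^T,S(\sigma^T))$ are LPK3 mirrors.
\end{thm}

\begin{proof}
By Lemma \ref{primes} we have $(p-1)\nu=12$. The formulas follow from \eqref{ma} and $r=22-(p-1)m$. In particular $r^T=20-r$. The even $p$-elementary lattices $T(\sigma)$ and $U\oplus S(\sigma^T)$ therefore have the same signature $(2,r^T)$ and the same length $a=a^T\leq r^T$. If $p=2$ they have the same $\delta$, by Proposition \ref{delta}. By Theorem \ref{unique} they are isometric.
\end{proof}

\section{Fixed Curves}\label{fixed}

\subsection{Curves outside the torus}

The torus $(\C^*)^4/H$ has character lattice $M$. Let $X^\circ$ be the hypersurface in it defined by
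\[
F=\frac{W}{x_0x_1x_2x_3}=\sum_{i=0}^3x^{m_i}.
\]
A sum of monomials with affinely independent exponents always defines a smooth reduced hypersurface in a torus, because a common zero of the sum and its logarithmic derivatives would give an affine relation among the exponents. Thus $X^\circ$ is a smooth open subset of $Y_W/G$, and we regard it as an open subset of $X$. By the construction in Section \ref{K3}, we have $\omega|_{X^\circ}=\Res(\Omega/F)$ for an invariant volume form $\Omega$ on the torus.

Let $v\in N$ be primitive. Choose a basis of $M$ whose members pair with $v$ to $1,0,0$, and let $t,z_1,z_2$ be the corresponding coordinates on the torus. Put $h=-\min_i\inn{m_i,v}\geq1$, and
\[
X_v=\{t^hF=0\}\subset\C\times(\C^*)^2,\qquad D_v=X_v\cap\{t=0\}.
\]
The torus $\{t=0\}$ has character lattice $v^\perp\subset M$. The equation of $D_v$ in it consists of the terms of $t^hF$ with $\inn{m_i,v}=-h$. So $D_v$ is smooth and reduced, and it is nonempty exactly when there are at least two such terms. It follows that $X_v=X^\circ\cup D_v$ is a smooth surface on which $t$ vanishes simply along $D_v$. Up to a constant,
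\[
\frac{\Omega}{F}=t^{h-1}\,\frac{dt\wedge d\log z_1\wedge d\log z_2}{t^hF},
\]
so $\omega$ vanishes to order exactly $h-1$ along $D_v$. This singles out the set
\[
V=\{v\in N:\inn{m_i,v}\geq-1\text{ for all }i,\text{ with equality for at least two }i\},
\]
whose elements are automatically primitive.

\begin{lem}\label{boundary}
For $v\in V$, the inclusion of $X^\circ$ extends to an open immersion $X_v\to X$. The irreducible curves in $X\setminus X^\circ$ correspond bijectively to the components of the curves $D_v$, $v\in V$. Along a component of $D_v$, the function $x^\mu$ has order $\inn{\mu,v}$.
\end{lem}

\begin{proof}
A birational map from a smooth surface to a K3 surface is a morphism, by uniqueness of minimal models \cite[Theorem V.19]{Be}. So for every primitive $v$ the inclusion extends to a morphism $\phi_v\colon X_v\to X$. If $v\in V$, then $\phi_v^*\omega$ has no zeros. Hence $\phi_v$ is \'etale and birational, and so an open immersion. The order of $x^\mu$ along $D_v$ is its exponent in $t$, namely $\inn{\mu,v}$. In particular, different $v$ give different curves.

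Conversely, let $E\subset X\setminus X^\circ$ be an irreducible curve. Write the linear function $\mu\mapsto\ord_Ex^\mu$ as a nonnegative multiple of a primitive $v\in N$. Then $t,z_1^{\pm1},z_2^{\pm1}$ are regular at a general point of $E$, so $\phi_v$ has an inverse near that point. This inverse identifies $E$ birationally with a component of $D_v$. Thus $D_v$ is nonempty and $h-1=\ord_E\omega=0$, which says that $v\in V$.
\end{proof}

\subsection{Counting the fixed curves}

\begin{proof}[Proof of Proposition \ref{count}]
The automorphism $\sigma$ multiplies $x^\mu$ by $\zeta_p^{\inn{\mu,n_0}}$. This is a nontrivial translation of the torus, so it has no fixed point in $X^\circ$. For $v\in V$, it also acts by a translation on the torus $\{t=0\}$ containing $D_v$. That translation is trivial exactly when $n_0$ vanishes modulo $p$ on $v^\perp$, that is, when $n_0\equiv cv\pmod{pN}$ for some $c$. Now $\inn{m_i,n_0}\equiv-1\pmod p$ for all $i$, and $\inn{m_i,v}=-1$ for some $i$, so necessarily $c\equiv1$. Therefore
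\begin{equation}\label{congruence}
\text{the fixed curves are the components of the $D_v$ with $v\in V$ and $v\equiv n_0\bmod pN$.}
\end{equation}

We first solve this congruence. For $v=n_0+pu$, formula \eqref{pairing} gives
\[
\inn{m_0,v}+1=p(\inn{m_0,u}+1),\qquad\inn{m_i,v}+1=p\inn{m_i,u}\quad(i=1,2,3).
\]
By \eqref{relation}, only $u=0$ pairs nonnegatively with all four $m_i$. So $v\in V$ if and only if either $u=0$, or $u\in B^T$ and $\inn{m_i,u}=0$ for some $i\geq1$. If $u\in B^T$ fails the last condition, then \eqref{relation} gives
\[
\frac1p=q_0^T=\sum_{i=1}^3q_i^T\inn{m_i,u}\geq\sum_{i=1}^3q_i^T=1-\frac1p.
\]
This forces $p=2$ and $\inn{m_i,u}=1$ for $i=1,2,3$, so $u=-n_0$. Conversely, for $p=2$ the vector $-n_0$ lies in $B^T$ and fails the condition. Hence there are exactly $|B^T|-\varepsilon$ solutions $v\neq n_0$.

Next we show that each of these gives a single rational curve. Say $\inn{m_1,u}=0$. Then $m_1-m_0$ lies in $v^\perp$ and pairs with $u$ to $1$, so
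\[
v^\perp=\Z(m_1-m_0)\oplus(v^\perp\cap u^\perp).
\]
Take $z_1=x^{m_1-m_0}$, and let $z_2$ correspond to a generator of the second summand. By \eqref{relation} there is at most one further index $i$ with $\inn{m_i,u}=0$, and for it $m_i-m_1$ is a nonzero element of that summand. So $D_v$ has equation
\[
1+z_1=0\qquad\text{or}\qquad1+z_1(1+z_2^c)=0\quad(c\neq0).
\]
In both cases $D_v$ is isomorphic to an open subset of the $z_2$-line.

Finally, let $v=n_0$. The lattice $n_0^\perp$ consists of the exponents of the $H$-invariant Laurent monomials in $x_1,x_2,x_3$. So $D_{n_0}$ is a nonempty open subset of $Z/G$, where $Z$ is the curve $f=0$ in $\PP=\PP(w_1,w_2,w_3)$. The affine cone over $Z$ is a surface in $\C^3$ that is smooth away from the origin, hence normal. Thus $Z$ is smooth and irreducible. The sequence $0\to\OO_\PP(-d)\to\OO_\PP\to\OO_Z\to0$ given by the invariant polynomial $f$ yields a $G$-equivariant isomorphism
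\[
H^1(Z,\OO_Z)\cong H^2(\PP,\OO_\PP(-d)).
\]
The right side has a basis of the Laurent monomials in $x_1,x_2,x_3$ of degree $-d$ with all three exponents negative \cite[\S1.4]{Do1}. The genus of $Z/G$ is the number of these that are $G$-invariant. Multiplying by $x_0x_1x_2x_3$ and inverting turns them into precisely the $x^\mu$ with $\mu\in B$.
\end{proof}

\section{Involutions}\label{involutions}

In this section $p=2$, and the indices $i,j,l$ range over $1,2,3$. Since $\inn{m_0,n_0}=1$, we have $M=\Z m_0\oplus M'$ and $N=\Z n_0\oplus N'$, where $M'=n_0^\perp$ and $N'=m_0^\perp$ are dual lattices of rank two. They contain the vectors $m_i'=m_i+m_0$ and $n_j'=n_j+n_0$, respectively. By \eqref{pairing} and \eqref{relation},
\begin{equation}\label{plane}
\inn{m_i',n_j'}=a_{ij}-2,\qquad\sum_iq_i^Tm_i'=0.
\end{equation}
Passing to the mirror interchanges the triangles
\[
P=\{u\in N'_\R:\inn{m_i',u}\geq-2\text{ for all }i\},\qquad
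P^T=\{\kappa\in M'_\R:\inn{\kappa,n_j'}\geq-2\text{ for all }j\}.
\]

\begin{lem}\label{criterion}
We have $\delta=0$ if and only if there is $\lambda\in M'$ such that
\begin{enumerate}
\item[(a)] $\inn{\lambda,u}$ is odd for every $u\in N'\setminus2N'$ on the boundary $\partial P$, and
\item[(b)] $\inn{\lambda,u}$ is even for every vertex $u$ of $\frac12P$ that lies in $N'$.
\end{enumerate}
\end{lem}

\begin{proof}
We first claim that $\delta=0$ if and only if, for some $\mu\in M$, the divisor $X^\sigma-\dv(x^\mu)$ has even coefficients. This condition is sufficient by Theorem \ref{AST}(iii). Conversely, suppose $X^\sigma=2L+\dv(\varphi)$. The Picard group is torsion free, so the class of $L$ is $\sigma$-invariant. Write $L-\sigma^*L=\dv(\psi)$, with the constant $\psi\,\sigma^*\psi$ scaled to $1$. By Hilbert's Theorem 90, $\psi=\sigma^*\theta/\theta$ for some $\theta$. After adding $\dv(\theta)$ to $L$, we may assume that the divisor $L$ is invariant.

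Put $s=x^{m_0}$ and $F'=\sum_ix^{m_i'}$. Then $X^\circ$ has equation $s^2+F'=0$, and $\sigma$ changes the sign of $s$. So $X^\circ$ is an \'etale double cover of $X^\circ/\sigma$, whose coordinate ring $R=\C[M'][1/F']$ is factorial. Hence $L|_{X^\circ}$ is the divisor of an invariant function, and we may also assume that $L|_{X^\circ}=0$. Now $\varphi$ is a unit on $X^\circ$ whose divisor on $X$ is invariant. Thus $\sigma^*\varphi=\pm\varphi$, and $\varphi$ or $s\varphi$ is a unit of $R$. The polynomial $F'$ is irreducible, since it defines the reduced irreducible curve $D_{n_0}$. So the units of $R$ are generated by constants, monomials and $F'=-s^2$. Therefore $\varphi$ is a constant times a monomial, which proves the claim.

By Lemma \ref{boundary} and \eqref{congruence}, the condition on $\mu$ is that, for $v\in V$, the integer $\inn{\mu,v}$ is odd exactly when $v\equiv n_0\pmod{2N}$. Write $\mu=bm_0+\lambda$ and $v=cn_0+u$ with $\lambda\in M'$ and $u\in N'$, so that $\inn{\mu,v}=bc+\inn{\lambda,u}$. Then $v\in V$ means that $c\geq-1$ and $\inn{m_i',u}\geq c-1$ for all $i$, with at least two equalities. By \eqref{plane} we have $c\leq1$, and there are three cases.
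\begin{itemize}
\item If $c=1$, then $u=0$. The condition says that $b$ is odd.
\item If $c=0$, then $u$ is any vertex of $\frac12P$ in $N'$. The condition is (b).
\item If $c=-1$, then $u$ is any point of $N'\cap\partial P$. Given that $b$ is odd, the condition is (a).\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition \ref{delta}]
All congruences below are modulo $2$. By \eqref{KS} and \eqref{plane}, the $n_j'$ are distinct points of $\partial P$. We use two further facts.
\begin{enumerate}
\item[(A)] If $n_j'\equiv0$, then $n_j'$ is a vertex of $P$. Indeed, the two entries $a_{ij}$ with $i\neq j$ are even, hence zero.
\item[(B)] For $j\neq l$, the segment $[n_j',n_l']$ contains two incongruent lattice points of $\partial P$. If its endpoints are incongruent, take those. Otherwise $a_{ij}\equiv a_{il}$ for the third index $i$, so both entries vanish by \eqref{KS}. The segment then lies in $\partial P$, and we take two consecutive lattice points on it.
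\end{enumerate}

By symmetry it suffices to show that $\delta=0$ implies $\delta^T=0$. Let $\lambda$ satisfy (a) and (b). By (B) and (a) we have $\lambda\not\equiv0$. Let $e\in N'$ represent the nonzero class of $N'/2N'$ on which $\lambda$ vanishes. For $\kappa\in M'$, the integer $\inn{\kappa,e}$ is then even if and only if $\kappa\equiv0$ or $\kappa\equiv\lambda$. We check that $e$ satisfies (a) and (b) for $P^T$.

For (a), we must show that no lattice point $\kappa\in\partial P^T$ is congruent to $\lambda$. Suppose one is, and choose $j$ with $\inn{\kappa,n_j'}=-2$. Then $\inn{\lambda,n_j'}$ is even, so $n_j'\equiv0$ by (a). By (A), the point $n_j'/2\in N'$ is a vertex of $\frac12P$. But $\inn{\lambda,n_j'/2}\equiv\inn{\kappa,n_j'/2}=-1$, contrary to (b).

For (b), let $\kappa\in M'$ be a vertex of $\frac12P^T$. Then $\kappa$ takes the value $-1$ on some segment $[n_j',n_l']$ with $j\neq l$. The two points given by (B) are therefore nonzero modulo $2$, and so form a basis of $N'/2N'$. Both $\kappa$ and, by (a), $\lambda$ are odd on this basis. Hence $\kappa\equiv\lambda$, and $\inn{\kappa,e}$ is even.

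Lemma \ref{criterion}, applied to the mirror, now gives $\delta^T=0$.
\end{proof}

\section{Examples}\label{examples}

\begin{ex}
Let $W=W^T=x_0^3+x_1^2+x_2^8+x_3^{24}$, with weights $(8,12,3,1)$, and let $G=J_W$. The monomials of degree $8$ in $x_1,x_2,x_3$ are $x_3^8$, $x_2x_3^5$ and $x_2^2x_3^2$, so $g=3$. The group $G^T=\SL_W$ is generated by $J_W$ and $\operatorname{diag}(1,-1,1,-1)$. The latter fixes $x_0$ and two of the three monomials, so $g^T=2$. Theorem \ref{precise} gives $(r,a)=(8,1)$ and $(r^T,a^T)=(12,1)$. These are the values found by resolving singularities in \cite[Section 4]{CLPS}.
\end{ex}

\begin{ex}
Let $W=W^T=x_0^2+x_1^5+x_2^5+x_3^{10}$, with weights $(5,2,2,1)$, and let $G=J_W$. There are six monomials of degree $5$ in $x_1,x_2,x_3$. Only $x_3^5$ and $x_1x_2x_3$ transform like $x_0$ under $\SL_W$. So $g=6$ and $g^T=2$. In the basis $n_1',n_2'$ of $N'$, the lattice points of $\partial P$ are its vertices $(1,0)$, $(0,1)$ and $(-2,-2)$, and $\lambda=(1,1)$ satisfies Lemma \ref{criterion}. The invariants $(r,a,\delta)$ are thus $(6,4,0)$ for $X$ and $(14,4,0)$ for its mirror.
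\end{ex}

\begin{thebibliography}{CLPS}

\bibitem[ABS]{ABS} M. Artebani, S. Boissi\`ere and A. Sarti, \emph{The Berglund--H\"ubsch--Chiodo--Ruan mirror symmetry for K3 surfaces}, J. Math. Pures Appl. 102 (2014); arXiv:1108.2780.

\bibitem[ACG]{ACG} M. Artebani, P. Comparin and R. Guilbot, \emph{Families of Calabi--Yau hypersurfaces in $\Q$-Fano toric varieties}, J. Math. Pures Appl. 106 (2016); arXiv:1501.05681.

\bibitem[AST]{AST} M. Artebani, A. Sarti and S. Taki, \emph{K3 surfaces with non-symplectic automorphisms of prime order}, with an appendix by S. Kond\=o, Math. Z. 268 (2011); arXiv:0903.3481.

\bibitem[Ba1]{Ba1} V. Batyrev, \emph{Dual polyhedra and mirror symmetry for Calabi--Yau hypersurfaces in toric varieties}, J. Algebraic Geom. 3 (1994).

\bibitem[Ba2]{Ba2} V. Batyrev, \emph{Canonical models of toric hypersurfaces}, arXiv:2008.05814.

\bibitem[Be]{Be} A. Beauville, \emph{Complex algebraic surfaces}, 2nd ed., Cambridge University Press, 1996.

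\bibitem[BHe]{BHe} P. Berglund and M. Henningson, \emph{Landau--Ginzburg orbifolds, mirror symmetry and the elliptic genus}, Nuclear Phys. B 433 (1995).

\bibitem[BH]{BH} P. Berglund and T. H\"ubsch, \emph{A generalized construction of mirror manifolds}, Nuclear Phys. B 393 (1993).

\bibitem[Bo]{Bo} L. Borisov, \emph{Berglund--H\"ubsch mirror symmetry via vertex algebras}, Comm. Math. Phys. 320 (2013).

\bibitem[CK]{CK} A. Chiodo and E. Kalashnikov, \emph{Mirror symmetry and automorphisms}, arXiv:1907.11785.

\bibitem[CKV]{CKV} A. Chiodo, E. Kalashnikov and D. C. Veniani, \emph{Semi-Calabi--Yau orbifolds and mirror pairs}, Adv. Math. 363 (2020); arXiv:1509.06685.

\bibitem[CR]{CR} A. Chiodo and Y. Ruan, \emph{LG/CY correspondence: the state space isomorphism}, Adv. Math. 227 (2011).

\bibitem[CLPS]{CLPS} P. Comparin, C. Lyons, N. Priddis and R. Suggs, \emph{The mirror symmetry of K3 surfaces with non-symplectic automorphisms of prime order}, Adv. Theor. Math. Phys. 18 (2014); arXiv:1211.2172.

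\bibitem[Do1]{Do1} I. Dolgachev, \emph{Weighted projective varieties}, in Group actions and vector fields, Lecture Notes in Math. 956, Springer, 1982.

\bibitem[Do2]{Do2} I. Dolgachev, \emph{Mirror symmetry for lattice polarized K3 surfaces}, J. Math. Sci. 81 (1996).

\bibitem[Kr]{Kr} M. Krawitz, \emph{FJRW rings and Landau--Ginzburg mirror symmetry}, arXiv:0906.0796.

\bibitem[KS]{KS} M. Kreuzer and H. Skarke, \emph{On the classification of quasihomogeneous functions}, Comm. Math. Phys. 150 (1992).

\bibitem[Ni1]{Ni1} V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980).

\bibitem[Ni2]{Ni2} V. Nikulin, \emph{Factor groups of groups of automorphisms of hyperbolic forms with respect to subgroups generated by 2-reflections. Algebrogeometric applications}, J. Soviet Math. 22 (1983).

\end{thebibliography}

\end{document}
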